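\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\hatl}{\hat{\lambda}}
\newcommand{\hatt}{\hat{\theta}}
\newcommand{\hatm}{\hat{m}}
\newcommand{\Data}{X_{1:n}}
\newcommand{\ptn}{p_\theta^{(n)}}
\newcommand{\phat}{p_{\hat\theta_n}^{(n)}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\bf\Large Bayes and empirical Bayes: exactly when do they merge?}
\end{center}
\begin{center}
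Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
When the prior is chosen from a family by maximizing the marginal likelihood, the resulting empirical Bayes posterior may or may not merge with ordinary Bayes posteriors. For regular parametric models we give necessary and sufficient conditions, with no assumption on the family of priors. Merging in shape, at scale $n^{-1/2}$, holds if and only if the largest prior mass of a small ball near the true parameter is asymptotically proportional to its volume. For unimodal priors the same condition characterizes merging in total variation. For general priors, total variation merging of all approximate maximizers is characterized by one further condition. The criteria hold in probability at every parameter value and almost surely at almost every value; we show that no condition on the priors alone can characterize almost sure merging at every value. Finiteness of the supremum of the prior densities at the truth turns out to be neither necessary nor sufficient. We also remove two hypotheses from the known merging theorem for general models, and show that the distance to the oracle posterior in smooth problems is of order $1/n$.
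\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

A statistician who has settled on a family of priors $\{\Pi(\cdot|\lambda):\lambda\in\Lambda\}$, but not on one member of it, often uses the value $\hatl_n$ that maximizes the marginal likelihood. The resulting empirical Bayes (EB) posterior does not come from any fixed prior. Its usual justification is that, in large samples, it should agree with the posterior of a Bayesian who uses a smooth prior.

\citet{PRS} made this precise in terms of strong merging, that is, merging in total variation. Their analysis is based on the envelope $g(\theta)=\sup_\lambda\pi(\theta|\lambda)$ of the prior densities. Their Theorem~3.1 gives strong merging when $g$ is finite, positive and continuous at the true value $\theta_0$, the supremum is attained by \emph{oracle} priors that are continuous at $\theta_0$, and the oracle hyperparameters are interior and well separated from the others. Their Theorem~5.1 shows that merging fails when the Dirac mass at $\theta_0$ is a limit of priors of the family. These results suggest that merging holds when $g(\theta_0)<\infty$, the non-degenerate case, and fails when $g(\theta_0)=\infty$, the degenerate case.

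\citet{RRP} extended the convergence of $\hatl_n$ to partially degenerate product priors, to growing dimension and to overfitted mixtures. In the smooth non-degenerate case they also showed that the EB posterior is closer to the oracle posterior than the order $n^{-1/2}$ which typically separates two Bayes posteriors. Contraction rates in nonparametric models are studied by \citet{RS}, \citet{DRRS} and \citet{ZG}. To our knowledge, no necessary and sufficient condition for merging has been given.

We give such conditions for an arbitrary family of priors in a regular parametric model. The priors need not have densities, $\Lambda$ needs no structure, and no oracle value need exist. The deciding quantity is the upper prior probability of a ball,
\begin{equation}\label{eq:Q}
Q(x,r):=\sup_{\lambda\in\Lambda}\Pi(B(x,r)|\lambda).
\end{equation}
Our main result, Theorem~\ref{th:main}, says that the EB posterior has the same limiting shape as a Bayes posterior if and only if $Q$ is asymptotically proportional to volume on small balls near $\theta_0$. It also determines when the merging is strong.

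The criterion corrects the dichotomy above in both directions. There are Gaussian families with $g<\infty$ almost everywhere for which merging fails at every point, and there are location families with $g\equiv\infty$ for which it holds at every point. At almost every point of the non-degenerate set, strong merging is equivalent to $0<\limsup_{r\to0}r^{-k}Q(\theta_0,r)<\infty$, where $k$ is the dimension (Theorem~\ref{th:nondeg}).

Two further results come from an elementary finite-sample bound. Theorem~\ref{th:general} gives strong merging in general models without the separation condition and without the existence of an oracle. Theorem~\ref{th:rate} gives the sharp rate $1/n$ for merging with the oracle posterior.

Several ideas are borrowed. Bounding all priors by their envelope is the starting point of the proof in \citet{PRS}. For a single prior, the Bernstein--von Mises theorem at Lebesgue points is classical \citep{LY}. Our necessity proof is a relative of the converse Fatou theorems of \citet{Loomis}, \citet{RU} and, for the heat kernel, \citet{Sarkar}. The covering argument for Theorem~\ref{th:nondeg} is in the tradition of Stepanov's theorem and of \citet{Calderon}; see \citet{Stein}. The passage to almost sure convergence parallels the comparison of non-tangential and Brownian limits in \citet{BG}.

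\subsection{General context and notation}\label{subsec:nota}

The observations $\Data=(X_1,\ldots,X_n)$ have a jointly measurable density $\ptn$, with $\theta$ in a Polish space $\Theta$. We also write $\ptn$ for the likelihood $\ptn(\Data)$. Probability statements refer to the law of $(X_i)_{i\ge1}$ under $\theta_0$, and independence is not assumed. The family of priors is any non-empty set of Borel probabilities on $\Theta$. If boundary values of the hyperparameter are allowed, the corresponding priors are included in it. Put
\[
m(\Data|\lambda):=\int\ptn\dd\Pi(\theta|\lambda),\qquad \hatm(\Data):=\sup_{\lambda\in\Lambda}m(\Data|\lambda),
\]
and let $\Pi_{n,\lambda}$ be the posterior under $\Pi(\cdot|\lambda)$.

The supremum need not be attained. We therefore call \emph{marginal MLE} any estimator $\hatl_n$ such that, for some constants $\delta_n\to0$,
\[
m(\Data|\hatl_n)\ge(1-\delta_n)\,\hatm(\Data)\qquad\text{whenever }\hatm(\Data)<\infty .
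\]
It is \emph{exact} if $\delta_n=0$. The EB posterior is $\Pi_{n,\hatl_n}$. Estimators and suprema over $\theta$ are taken to be measurable, and $\hatm$ to be a supremum over a countable subset of $\Lambda$. The latter is automatic for likelihoods continuous in $\theta$. We write $\dtv$ and $d_{\mathrm P}$ for the total variation and Prokhorov distances, so that $d_{\mathrm P}\le\dtv\le1$. The distance from an undefined posterior is set to $1$.

Except in subsection~\ref{subsec:general}, $\Theta$ is an open subset of $\R^k$. Then $B(x,r)$ is the open Euclidean ball, $\Leb(A)=|A|$ is Lebesgue measure, and $v:=|B(0,1)|$. For a statistic $\hatt_n$, normally the MLE, and a positive definite matrix $I=I(\theta_0)$, put
\[
Z_n:=\sqrt n(\hatt_n-\theta_0),\qquad f_n(h):=p^{(n)}_{\hatt_n+h/\sqrt n}\big/\phat,\qquad \phi(h):=e^{-h'Ih/2},
\]
with $f_n(h)=0$ where the ratio is undefined. We use the following regularity assumptions.
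\begin{itemize}
\item[$(\mathbf R)$] $Z_n$ converges in law to $\mathrm N(0,I^{-1})$; $\sup_{|h|\le M}|f_n(h)-\phi(h)|\to0$ in probability for every $M$; and $T_n:=\sup_h(1+|h|\wedge\sqrt n)^{k+3}f_n(h)=O_P(1)$.
\item[$(\mathbf R^*)$] At every $\theta_0\in\Theta$, $(\mathbf R)$ holds with the same statistic $\hatt_n$ and, almost surely, $\hatt_n\to\theta_0$, $f_n\to\phi$ locally uniformly and $\limsup_n T_n<\infty$.
\end{itemize}
For i.i.d.\ data, $(\mathbf R^*)$ follows from the classical smoothness conditions for the MLE when the likelihood ratio is exponentially small outside each neighbourhood of $\theta_0$. In that case $f_n(h)\le e^{-c(|h|^2\wedge n)}$ for large $n$.

Let $q$ be a prior density that is positive and continuous at $\theta_0$. Under $(\mathbf R)$, the function $q(\hatt_n+h/\sqrt n)f_n(h)$ tends to $q(\theta_0)\phi(h)$ in $L_1$, in probability. Indeed, dominated convergence applies on a small neighbourhood of $\theta_0$, and the complement contributes $O(T_nn^{-3/2})$. Hence the posterior $q_n$ satisfies
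\begin{equation}\label{eq:bvm}
\dtv\big(q_n,\mathrm N(\hatt_n,(nI)^{-1})\big)\to0
\end{equation}
in probability, and almost surely under $(\mathbf R^*)$.

Let $\Psi_{n,\lambda}$ be the law of $\sqrt n(\theta-\hatt_n)$ under $\Pi_{n,\lambda}$. We say that $\hatl_n$
\begin{align*}
&\text{\emph{merges strongly} if}\quad \dtv\big(\Psi_{n,\hatl_n},\mathrm N(0,I^{-1})\big)\to0,\\
&\text{\emph{merges locally} if}\quad\ \ d_{\mathrm P}\big(\Psi_{n,\hatl_n},\mathrm N(0,I^{-1})\big)\to0,
\end{align*}
in probability or almost surely, as specified. By \eqref{eq:bvm}, strong merging means that $\dtv(\Pi_{n,\hatl_n},q_n)\to0$ for one, and then every, such $q$. Local merging is the weaker property that the two posteriors have the same limiting shape after rescaling.

Section~\ref{sec:envelope} contains the results based on the envelope. Section~\ref{sec:criterion} gives the necessary and sufficient conditions, their consequences in the non-degenerate and degenerate cases, and examples. Section~\ref{sec:final} describes what remains open. The longer proofs are in the Appendix.

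\section{Strong merging through the envelope of the priors}\label{sec:envelope}

\subsection{General models}\label{subsec:general}

Suppose that the priors have densities $\pi(\cdot|\lambda)$ with respect to a $\sigma$-finite measure $\nu$. Let $U\subseteq\Theta$ be a Borel set, and let $\bar g$ be a positive measurable function with $\pi(\cdot|\lambda)\le\bar g$ on $U$ for all $\lambda$. Assume that $m_{\bar g}:=\int_U\ptn\bar g\dd\nu$ is positive and finite. Let $G_n$ be the probability with density $\mathbf 1_U\ptn\bar g/m_{\bar g}$, and put
\[
\tau_n:=\sup_{\theta\notin U}\frac{\ptn}{m_{\bar g}},\qquad e_n(\lambda):=\int\Big(1-\frac{\pi(\theta|\lambda)}{\bar g(\theta)}\Big)\dd G_n(\theta).
\]

\begin{prop}\label{prop:bound}
For every $\lambda\in\Lambda$ and every marginal MLE,
\[
\dtv(\Pi_{n,\lambda},G_n)\le e_n(\lambda)+\tau_n,\qquad \dtv(\Pi_{n,\hatl_n},G_n)\le e_n(\lambda)+2\tau_n+\delta_n .
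\]
\end{prop}

\begin{proof}
We have $m(\Data|\lambda)/m_{\bar g}=a_\lambda+b_\lambda$, where $a_\lambda:=1-e_n(\lambda)\in[0,1]$ and $0\le b_\lambda\le\tau_n$. On $U$, the density of $\Pi_{n,\lambda}$ with respect to $G_n$ is $\pi(\cdot|\lambda)/\{(a_\lambda+b_\lambda)\bar g\}$. The minimum of this density and $1$ is at least $\pi(\cdot|\lambda)/\{(1+\tau_n)\bar g\}$. Hence
\[
\dtv(\Pi_{n,\lambda},G_n)\le1-\frac{a_\lambda}{1+\tau_n}\le1-a_\lambda+\tau_n .
\]
For the second bound, apply this at $\hatl_n$ and use $a_{\hatl_n}+\tau_n\ge(1-\delta_n)a_\lambda\ge a_\lambda-\delta_n$.
\end{proof}

Let $U_\epsilon$ be the open ball of radius $\epsilon$ about $\theta_0$ for a given semi-metric. The only requirement on the model is the following.
\begin{itemize}
\item[$(\mathbf C)$] Almost surely, $\hatm(\Data)<\infty$ for large $n$ and, for every $\epsilon>0$,
\[
\sup_{\theta\notin U_\epsilon}\ptn\Big/\int_{U_\epsilon}\ptn\dd\nu\to0 .
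\]
\end{itemize}

\begin{thm}\label{th:general}
Assume $(\mathbf C)$, and suppose that for some $0<c<\infty$,
\begin{equation}\label{eq:minimax}
\lim_{\epsilon\to0}\,\sup_{\theta\in U_\epsilon}\,\sup_{\lambda\in\Lambda}\pi(\theta|\lambda)=\sup_{\lambda\in\Lambda}\,\lim_{\epsilon\to0}\,\inf_{\theta\in U_\epsilon}\pi(\theta|\lambda)=c .
\end{equation}
Let $q$ be a prior $\nu$-density that is positive and continuous at $\theta_0$, with posterior $q_n$. Then, for every marginal MLE, almost surely,
\[
\dtv(\Pi_{n,\hatl_n},q_n)\to0\qquad\text{and}\qquad\frac{\hatm(\Data)}{\int\ptn q\dd\nu}\to\frac c{q(\theta_0)} .
\]
\end{thm}

\begin{proof}
Fix $\eta\in(0,1)$. Choose $\lambda$ and $U=U_\epsilon$ so that, on $U$, we have $\pi(\cdot|\lambda)\ge(1-\eta)c$, all priors of the family are at most $(1+\eta)c$, and $|q/q(\theta_0)-1|\le\eta$. Apply Proposition~\ref{prop:bound} to the family with $\bar g=(1+\eta)c$, and to the single prior $q$ with $\bar g=(1+\eta)q(\theta_0)$. The two measures $G_n$ coincide. In both cases $e_n\le2\eta$, and $\tau_n\to0$ by $(\mathbf C)$. Thus $\limsup_n\dtv(\Pi_{n,\hatl_n},q_n)\le4\eta$.

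Moreover, after division by $\int_U\ptn\dd\nu$, the two marginals are within factors $1\pm\eta+o(1)$ of $c$ and $q(\theta_0)$, respectively. Let $\eta\to0$.
\end{proof}

\begin{rmk}
In Theorem~3.1 of \citet{PRS}, the standing assumptions and conditions $(i)$--$(ii)$ imply $(\mathbf C)$ and \eqref{eq:minimax}, with $c=g(\theta_0)$. Both their conclusion on marginal likelihoods and their strong merging conclusion therefore hold without their condition $(iii)$, which is needed only to locate $\hatl_n$ itself. Example~2 below shows that a continuous oracle prior need not exist either.
\end{rmk}

\subsection{Rate of merging with the oracle posterior}

\begin{thm}\label{th:rate}
Assume $(\mathbf R)$, and let the priors have Lebesgue densities. Suppose that $\pi(\cdot|\lambda_0)$ is positive and continuous at $\theta_0$ and that, for some $K$ and all $\theta$ near $\theta_0$,
\begin{equation}\label{eq:touch}
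g(\theta)\le\pi(\theta|\lambda_0)+K|\theta-\theta_0|^2 .
\end{equation}
Then $\dtv(\Pi_{n,\hatl_n},\Pi_{n,\lambda_0})=O_P(n^{-1}+\delta_n)$.
\end{thm}

\begin{proof}
Let $\bar g$ be the right side of \eqref{eq:touch}. Let $U$ be a ball about $\theta_0$, of radius at most $1/2$, on which \eqref{eq:touch} holds and $\bar g$ is bounded below by a positive constant. By $(\mathbf R)$, $m_{\bar g}\ge c\,n^{-k/2}\phat$ with probability tending to $1$, for some $c>0$. Hence $\tau_n=O_P(n^{-3/2})$ and, with probability tending to $1$,
\[
e_n(\lambda_0)\le\frac K{m_{\bar g}}\int_U|\theta-\theta_0|^2\ptn\dd\theta\le\frac{KT_n}{cn}\int\frac{|h+Z_n|^2}{(1+|h|)^{k+3}}\dd h=O_P(n^{-1}).
\]
Add the two bounds of Proposition~\ref{prop:bound}.
\end{proof}

\begin{rmk}
The rate is sharp. For $X_i\sim\mathrm N(\theta,1)$ and $\theta\sim\mathrm N(\lambda,1)$, we have $\hatl_n=\bar X_n$ and $\lambda_0=\theta_0$. The two posteriors have variance $1/(n+1)$, and their means differ by $(\bar X_n-\theta_0)/(n+1)$. So $n\,\dtv$ converges in law to $|Z|/\sqrt{2\pi}$, with $Z$ standard normal.

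Condition \eqref{eq:touch} requires no smoothness in $\lambda$ and no uniqueness of $\lambda_0$. Suppose that, on a ball, $g$ is finite and the second $\theta$-derivatives of the prior densities are bounded uniformly in $\lambda$. Then $g(\theta)+C|\theta|^2$ is convex there for some $C$. By Alexandrov's theorem \citep[Section~6.4]{EG}, $g$ has a second-order expansion at almost every $\theta_0$ in the ball. At such a point \eqref{eq:touch} holds for every oracle value $\lambda_0$, because $g-\pi(\cdot|\lambda_0)$ is non-negative and vanishes at $\theta_0$.
\end{rmk}

\section{Necessary and sufficient conditions for merging}\label{sec:criterion}

We first explain the criterion informally. The likelihood is close to a Gaussian bump of width $n^{-1/2}$, centred at a random point at distance of order $n^{-1/2}$ from $\theta_0$. The marginal MLE selects a prior that gives this bump the largest possible mass. Suppose that the selected prior is always nearly uniform under the bump. Since that prior remains available when the bump is moved or narrowed, the best attainable mass per unit volume must be about the same for all nearby positions and all comparable widths. It may still drift as $n$ grows, even to infinity, provided it does so slowly.

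\begin{defn}\label{def:flat}
The family is \emph{flat} at $\theta_0$ if $Q(\theta_0,r)>0$ for all $r>0$ and
\begin{equation}\label{eq:flat}
\lim_{r\to0}\frac{Q(\theta_0+rz,\,rs)}{Q(\theta_0,r)}=s^k\qquad\text{for all }z\in\R^k,\ s>0 .
\end{equation}
A sequence $(\lambda_j,r_j)$ with $r_j\to0$ is an \emph{oracle sequence} if
\[
\Pi(B(\theta_0,Mr_j)|\lambda_j)\big/Q(\theta_0,Mr_j)\to1\qquad\text{for every }M\in\N .
\]
The family is \emph{strongly flat} at $\theta_0$ if it is flat and, along every oracle sequence, the total variation distance between $\Pi(\cdot|\lambda_j)$ conditioned on $B(\theta_0,r_j)$ and the uniform law on that ball tends to $0$.
\end{defn}

Neither property involves the model. We call a prior \emph{unimodal} if it has a Lebesgue density whose sets $\{\pi>c\}$ are all convex. This includes every log-concave density.

\begin{thm}\label{th:main}
Let the family of priors be arbitrary, and assume $(\mathbf R)$ at $\theta_0$.
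\begin{itemize}
\item[$(a)$] If the family is flat at $\theta_0$, then every marginal MLE merges locally in probability. If it is not flat, then none does.
\item[$(b)$] Every marginal MLE merges strongly in probability if and only if the family is strongly flat at $\theta_0$.
\item[$(c)$] If the priors are unimodal, then flatness implies strong flatness. Hence any given marginal MLE, exact or not, merges strongly in probability if and only if the family is flat at $\theta_0$.
\item[$(d)$] Under $(\mathbf R^*)$ there is a Lebesgue-null set, not depending on the estimator, such that for $\theta_0$ outside it $(a)$--$(c)$ also hold with ``almost surely'' in place of ``in probability''.
\end{itemize}
Moreover, if the family is flat at $\theta_0$, then for every marginal MLE and every $M\in\N$, in probability,
\begin{equation}\label{eq:oracle}
\frac{\Pi(B(\theta_0,Mn^{-1/2})|\hatl_n)}{Q(\theta_0,Mn^{-1/2})}\to1,\qquad\frac{\hatm(\Data)}{\phat\,Q(\theta_0,n^{-1/2})}\to\frac{(2\pi)^{k/2}}{v\,(\det I)^{1/2}} .
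\end{equation}
\end{thm}

The proof is in the Appendix.

\begin{rmk}
The first limit in \eqref{eq:oracle} is the general form of the oracle property: EB selects a prior that most favours an $n^{-1/2}$-neighbourhood of the truth. This remains meaningful when $\pi(\theta_0|\lambda)$ is undefined, is unbounded, or has no maximizer.
\end{rmk}

\begin{rmk}
Strong flatness excludes oscillation on scales finer than the posterior. For instance, a single prior with density proportional to $1+\cos(1/\theta)$ near $0$ is flat at $0$ but not strongly flat.
\end{rmk}

One might hope for a condition on the family that characterizes almost sure merging at every point, or strong merging of the exact maximizer for all families. No such condition exists, because these two properties depend on the Fisher information.

\begin{prop}\label{prop:limits}
Let $k=2$ and $\theta_0=0$, and let the $X_i$ be i.i.d.\ $\mathrm N(\theta,\mathrm{diag}(1,\sigma^2))$.
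\begin{itemize}
\item[$(a)$] There is a family, strongly flat at $0$, for which every marginal MLE merges strongly almost surely if $\sigma=40$, and none does if $\sigma=1/100$.
\item[$(b)$] There is a family of two priors for which the exact marginal MLE merges strongly in probability if $\sigma=40$, but not if $\sigma=1/100$.
\end{itemize}
\end{prop}

\subsection{Non-degenerate case}

From now on $\pi(\cdot|\lambda)$ denotes the Lebesgue density of the absolutely continuous part of $\Pi(\cdot|\lambda)$. Let $g_*$ be the essential supremum of these densities. Thus $g_*=\sup_i\pi(\cdot|\lambda_i)$ for some countable subfamily, and $\pi(\cdot|\lambda)\le g_*$ almost everywhere for each $\lambda$. For continuous densities, $g_*=g$ almost everywhere. Define the upper density of the family by
\[
D(\theta):=\limsup_{r\to0}\frac{Q(\theta,r)}{vr^k}.
\]

\begin{thm}\label{th:nondeg}
Assume $(\mathbf R^*)$. For Lebesgue-almost every $\theta_0$ the following hold.
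\begin{itemize}
\item[$(a)$] If $0<D(\theta_0)<\infty$, then $D(\theta_0)=g_*(\theta_0)$, the family is strongly flat at $\theta_0$, and every marginal MLE merges strongly almost surely.
\item[$(b)$] If $g_*(\theta_0)<\infty$ and some marginal MLE merges strongly in probability, then $0<D(\theta_0)<\infty$.
\end{itemize}
\end{thm}

The proof is in the Appendix. At almost every non-degenerate point, then, a single condition is necessary and sufficient, for all marginal MLEs and for both modes of convergence. If the priors have densities and $g_*$ is locally integrable, then $D\le g_*<\infty$ almost everywhere by Lebesgue's differentiation theorem, and $D\ge g_*$ almost everywhere in any case. Strong merging then holds almost surely at almost every point of $\{g_*>0\}$, with no continuity assumption.

\subsection{Degenerate case}

Taking $z=0$ in \eqref{eq:flat} shows that $Q(\theta_0,\cdot)$ must be regularly varying at $0$ with index $k$. Iterating the case $s=2$ gives the following consequence of Theorem~\ref{th:main}$(a)$.

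\begin{cor}\label{cor:dege}
Assume $(\mathbf R)$. If some marginal MLE merges locally in probability, then $Q(\theta_0,r)=r^{k+o(1)}$ as $r\to0$. In particular, if $\limsup_{r\to0}r^{-\alpha}Q(\theta_0,r)>0$ for some $\alpha<k$, then no marginal MLE merges, either locally or strongly.
\end{cor}

By the portmanteau theorem, every weak limit $\Pi$ of priors of the family satisfies $\Pi(B(x,r))\le Q(x,r)$. The Dirac limit treated by \citet{PRS} is thus the case $\alpha=0$. A limit with positive continuous density on an $\alpha$-dimensional affine subspace through $\theta_0$ gives the partially degenerate cases $0<\alpha<k$.

\subsection{Examples}

In these examples $\Theta=\R^k$, and the model is any model satisfying $(\mathbf R^*)$. Then $(\mathbf C)$ also holds, with $\nu=\Leb$.

\medskip
\noindent{\bf Example 1: Automatic relevance determination} \citep{Tipping}.
Let the coordinates $\theta_i\sim\mathrm N(0,\lambda_i)$ be independent. If no coordinate of $\theta_0$ vanishes, then $g(\theta)=\prod_i(2\pi e\theta_i^2)^{-1/2}$ is smooth near $\theta_0$, and \eqref{eq:touch} holds with $\lambda_{0,i}=\theta_{0,i}^2$. Strong merging holds, at rate $1/n$ with the oracle posterior when $\delta_n=O(1/n)$. If $\theta_{0,i}=0$ for some $i$, letting $\lambda_i\to0$ gives $Q(\theta_0,r)\ge cr^{k-1}$ for small $r$. Even local merging then fails.

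\medskip
\noindent{\bf Example 2: Contamination classes} \citep{BB}.
Let $k=1$ and consider the priors $(1-\varepsilon)\pi_0+\varepsilon\kappa$. Here $\pi_0$ is a fixed positive continuous density, and $\kappa$ ranges over the even densities that are non-increasing on $(0,\infty)$. Then $\kappa(\theta)\le1/(2|\theta|)$.

For $\theta_0\ne0$, uniform densities on intervals slightly larger than $[-|\theta_0|,|\theta_0|]$ show that \eqref{eq:minimax} holds with $c=(1-\varepsilon)\pi_0(\theta_0)+\varepsilon/(2|\theta_0|)$. Strong merging therefore holds almost surely, although the oracle prior is discontinuous at $\theta_0$. At $\theta_0=0$ we have $Q(0,r)\ge\varepsilon$, and merging fails.

\medskip
\noindent{\bf Example 3: Merging with an infinite envelope.}
Let $k=1$ and $\pi(\theta|\lambda)=\kappa(\theta-\lambda)$ for $\lambda\in\R$, where $\kappa$ is an even density that is non-increasing on $(0,\infty)$. Then $Q(x,r)=2\int_0^r\kappa$ for all $x$. By Karamata's theorem and the monotone density theorem \citep[Chapter~1]{BGT}, this is regularly varying at $0$ with index $1$ if and only if $\kappa$ is slowly varying at $0$. By Theorem~\ref{th:main}$(c)$, strong merging in probability holds at every $\theta_0$ if $\kappa$ is slowly varying at $0$, and at no $\theta_0$ otherwise.

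The horseshoe density \citep{CPS} is asymptotic to a multiple of $\log(1/|u|)$ as $u\to0$. It therefore gives strong merging everywhere, with $g=g_*\equiv\infty$.

\medskip
\noindent{\bf Example 4: Failure with a finite envelope.}
Let $(x_i)$ enumerate the rationals and take the priors $\mathrm N(x_i,4^{-i})$. By the Borel--Cantelli lemma, almost every $\theta$ satisfies $|\theta-x_i|\ge i^{-2}$ for all large $i$. Hence $0<g<\infty$ almost everywhere. But $Q\equiv1$, so merging fails at every $\theta_0$.

\section{Final remarks}\label{sec:final}

In regular parametric models, merging of Bayes and EB posteriors is decided by the upper prior probability of small balls. The value of the envelope at $\theta_0$ gives the right answer for many smooth families, but not in general.

Our characterization has two limits. At a prescribed $\theta_0$ it concerns convergence in probability, and almost sure convergence is characterized only outside a null set. Also, for the exact maximizer and priors that are not unimodal, flatness is necessary and strong flatness is sufficient for strong merging; Theorem~\ref{th:nondeg} closes this gap only at almost every non-degenerate point. Proposition~\ref{prop:limits} shows that neither limit can be removed by a condition on the priors alone. We have not obtained criteria for these cases that involve the model, nor treated a dimension growing with $n$.

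\section{Appendix}

\subsection{Two deterministic lemmas}

Vague convergence means convergence of the integrals of continuous functions with compact support. A sequence of measures that is eventually bounded on each ball has a vaguely convergent subsequence. Given a point $x$ and radii $r_j\to0$, put
\[
\mu_{j,\lambda}(A):=v\,\Pi(x+r_jA|\lambda)\big/Q(x,r_j).
\]
If the family is flat at $x$, then $\sup_\lambda\mu_{j,\lambda}(B)\to|B|$ for every ball $B$.

\begin{lem}\label{lem:geom}
Let the family be flat at $x$, and let $(\lambda_j)$ be any sequence in $\Lambda$.
\begin{itemize}
\item[$(i)$] There is $C$ such that $\mu_{j,\lambda}(B(0,s))\le C(s\wedge r_j^{-1})^{k+1}$ for all large $j$, all $\lambda$ and all $s\ge1$.
\item[$(ii)$] Every vague limit point $\mu$ of $(\mu_{j,\lambda_j})$ satisfies $\mu\le\Leb$.
\item[$(iii)$] $(\lambda_j,r_j)$ is an oracle sequence at $x$ if and only if $\mu_{j,\lambda_j}\to\Leb$ vaguely. If the family is strongly flat at $x$, this convergence holds in total variation on bounded sets.
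\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Choose $r_0\le1$ such that $Q(x,2r)\le2^{k+1}Q(x,r)$ for $r\le r_0$. Iteration gives $Q(x,R)\le(2R/r)^{k+1}Q(x,r)$ for $r\le R\le r_0$. For $R>r_0$, use $Q(x,R)\le1=Q(x,r_0)/Q(x,r_0)$ and then the bound at $r_0$. Take $r=r_j$ and $R=sr_j$.

$(ii)$ For every open ball, $\mu(B)\le\limsup_j\mu_{j,\lambda_j}(B)\le|B|$. A null set can be covered by balls of arbitrarily small total volume, so $\mu\ll\Leb$. By Lebesgue's differentiation theorem the density is at most $1$.

$(iii)$ By flatness, the sequence is an oracle sequence if and only if $\mu_{j,\lambda_j}(B(0,M))\to|B(0,M)|$ for all $M\in\N$. By $(ii)$, limit points do not charge spheres. So this holds if and only if every limit point has $\mu(B(0,M))=|B(0,M)|$ for all $M$. By $(ii)$ again, this means $\mu=\Leb$. For the last assertion, apply strong flatness to the oracle sequences $(\lambda_j,Mr_j)$.
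\end{proof}

Call a sequence $(n_j,y_j,F_j)$ \emph{regular at $x$} if:
\begin{itemize}
\item $n_j\to\infty$ and $z_j:=\sqrt{n_j}(y_j-x)$ converges to some $z\in\R^k$;
\item the Borel functions $F_j\ge0$ converge locally uniformly to $\phi_J(h):=e^{-h'Jh/2}$, for some positive definite $J$;
\item $F_j(h)\le K(1+|h|\wedge\sqrt{n_j})^{-k-3}$ for some $K$ and all $j$ and $h$.
\end{itemize}
We regard $\theta\mapsto F_j(\sqrt{n_j}(\theta-y_j))$ as a likelihood. With $r_j=n_j^{-1/2}$, the corresponding marginal likelihood is $Q(x,r_j)/v$ times
\[
S_j(\lambda):=\int F_j(h-z_j)\dd\mu_{j,\lambda}(h).
\]

\begin{lem}\label{lem:lik}
Let the family be flat at $x$, and let $(n_j,y_j,F_j)$ be regular at $x$. Then $\sup_\lambda S_j(\lambda)\to\int\phi_J$. Moreover, $S_j(\lambda_j)\to\int\phi_J$ if and only if $(\lambda_j,r_j)$ is an oracle sequence. In that case the posterior law of $\sqrt{n_j}(\theta-y_j)$ under $\Pi(\cdot|\lambda_j)$ converges weakly to $\mathrm N(0,J^{-1})$. The convergence is in total variation if the family is strongly flat at $x$.
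\end{lem}

\begin{proof}
Since $(z_j)$ is bounded, $F_j(h-z_j)\le K'(1+|h|\wedge r_j^{-1})^{-k-3}$ for some $K'$. Split $\{|h|\ge M\}$ into dyadic shells up to radius $r_j^{-1}$ and the remainder. Lemma~\ref{lem:geom}$(i)$ gives, for $M\ge1$ and large $j$,
\begin{equation}\label{eq:tail}
\sup_\lambda\int_{|h|\ge M}F_j(h-z_j)\dd\mu_{j,\lambda}(h)\le C'(M^{-2}+r_j^2).
\end{equation}
So if $\mu_{j,\lambda_j}\to\mu$ vaguely along a subsequence, then along it
\[
S_j(\lambda_j)\to\int\phi_J(h-z)\dd\mu(h)\le\int\phi_J .
\]
The inequality follows from Lemma~\ref{lem:geom}$(ii)$. Since $\phi_J>0$, equality holds if and only if $\mu=\Leb$. This proves that $\limsup_j\sup_\lambda S_j(\lambda)\le\int\phi_J$. Together with Lemma~\ref{lem:geom}$(iii)$, it also proves the stated equivalence.

For the lower bound, fix $M$ and choose $\lambda_j$ with $\mu_{j,\lambda_j}(B(0,M))\to|B(0,M)|$. Every limit point equals $\Leb$ on $B(0,M)$. Hence
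\[
\liminf_j\,\sup_\lambda S_j(\lambda)\ge\int_{B(0,M)}\phi_J(h-z)\dd h .
\]
Now let $M\to\infty$.

Finally, along an oracle sequence, \eqref{eq:tail} and Lemma~\ref{lem:geom}$(iii)$ show that $F_j(\cdot-z_j)\mu_{j,\lambda_j}\to\phi_J(\cdot-z)\Leb$ weakly, and in total variation under strong flatness. Normalize and translate by $-z_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We use two consequences of $(\mathbf R)$, valid for any statistics $Y_n$.

\begin{itemize}
\item[(P1)] Suppose that $Y_{n_j}\to0$ along every sequence of samples, of sizes $n_j$, for which $(n_j,\hatt_{n_j},f_{n_j})$ is regular at $\theta_0$ with $J=I$. Then $Y_n\to0$ in probability.
\item[(P2)] Suppose that $Y_n\to0$ in probability. Then for each $z\in\R^k$ we can choose one sample of each large size $n$ so that $T_n<\infty$, $Z_n\to z$, $f_n\to\phi$ locally uniformly, and $Y_n\to0$.
\end{itemize}
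For (P1), suppose that $P(|Y_n|>\epsilon)>\epsilon$ infinitely often. For a fixed large $K$ and each $j$, there are arbitrarily large $n_j$ for which this event meets
\[
\Big\{|Z_{n_j}|\le K,\ T_{n_j}\le K,\ \sup_{|h|\le j}|f_{n_j}(h)-\phi(h)|\le1/j\Big\}.
\]
Pick a sample in each intersection and pass to a subsequence on which $Z_{n_j}$ converges. This contradicts the hypothesis.

For (P2), the probability of $\{|Z_n-z|<1/i\}$ has a positive limit for each $i$. The other requirements hold within $1/i$, on $\{|h|\le i\}$, with probability tending to $1$. The intersection is thus non-empty for large $n$, and a diagonal choice gives the claim.

\medskip
\noindent{\bf Sufficiency.}
Let the family be flat at $\theta_0$. Along a regular sequence of samples, a marginal MLE satisfies $S_j(\hatl_{n_j})\ge(1-\delta_{n_j})\sup_\lambda S_j(\lambda)$. By Lemma~\ref{lem:lik}, it forms an oracle sequence. Lemma~\ref{lem:lik} and (P1) now give local merging, strong merging under strong flatness, and \eqref{eq:oracle}.

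\medskip
\noindent{\bf Necessity of flatness.}
Let $\hatl_n$ merge locally in probability. Write $\rho_{n,\lambda}$ for the law of $\sqrt n(\theta-\theta_0)$ under the prior $\Pi(\cdot|\lambda)$. For each $z$, choose samples by (P2), with $Y_n=d_{\mathrm P}(\Psi_{n,\hatl_n},\mathrm N(0,I^{-1}))$. At these samples put
\[
\lambda_n^z:=\hatl_n,\qquad f_n^z:=f_n(\cdot-Z_n),\qquad a_n^z:=\int f_n^z\dd\rho_{n,\lambda_n^z}\Big/\int\phi .
\]
These objects are deterministic, and $0<a_n^z<\infty$ for large $n$. We have $f_n^z\to\phi(\cdot-z)$ locally uniformly. By merging, $f_n^z\rho_{n,\lambda_n^z}/a_n^z\to\phi(\cdot-z)\Leb$ weakly. Dividing by $f_n^z$ on compact sets gives
\begin{equation}\label{eq:n1}
\rho_{n,\lambda_n^z}/a_n^z\to\Leb\quad\text{vaguely.}
\end{equation}
If the merging is strong, we may use $\dtv$ in $Y_n$, and then \eqref{eq:n1} holds in total variation on bounded sets. The definition of a marginal MLE gives
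\begin{equation}\label{eq:n2}
\sup_\lambda\int f_n^z\dd\rho_{n,\lambda}\le(1+o(1))\,a_n^z\int\phi .
\end{equation}

Let $n_j,n_j'\to\infty$ with $n_j'/n_j\to t^2$, where $0<t<\infty$. Suppose that $\rho_{n_j,\lambda_j}/c_j\to\mu$ vaguely, for some $\lambda_j\in\Lambda$ and $c_j>0$. The measure $\rho_{n_j',\lambda_j}$ is the image of $\rho_{n_j,\lambda_j}$ under dilation by $(n_j'/n_j)^{1/2}$. Apply \eqref{eq:n2} at $n_j'$, insert a continuous cut-off with compact support, pass to the limit, and let the cut-off increase to $1$. This yields
\begin{equation}\label{eq:n3}
\int\phi(th-z)\dd\mu(h)\le\liminf_j\frac{a_{n_j'}^z}{c_j}\int\phi\qquad\text{for every }z .
\end{equation}

We use \eqref{eq:n3} twice. First take $\lambda_j=\lambda_{n_j}^{z'}$ and $c_j=a_{n_j}^{z'}$, so that $\mu=\Leb$ by \eqref{eq:n1}. Then $\liminf_j a_{n_j'}^z/a_{n_j}^{z'}\ge t^{-k}$. Exchanging $(n_j,z')$ and $(n_j',z)$ gives the reverse bound, so
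\begin{equation}\label{eq:n4}
a_{n_j'}^z/a_{n_j}^{z'}\to t^{-k}\qquad\text{for all }z,\,z' .
\end{equation}

Next take arbitrary $\lambda_j$ and $c_j=a_{n_j}^0$. By \eqref{eq:n2}, the measures $\rho_{n_j,\lambda_j}/c_j$ are eventually bounded on each ball. Let $\mu$ be a vague limit point. Use \eqref{eq:n3} and \eqref{eq:n4} with $n_j'=\lceil t^2n_j\rceil$ and $z=ty$ to get
\[
t^k\int\phi(t(h-y))\dd\mu(h)\le\int\phi\qquad\text{for all }y\in\R^k,\ t>0 .
\]
Thus the convolution of $\mu$ with $\mathrm N(0,t^{-2}I^{-1})$ has density at most $1$. Integrate against a non-negative continuous function with compact support and let $t\to\infty$. Fatou's lemma gives $\mu\le\Leb$.

Consequently $\limsup_n\sup_\lambda\rho_{n,\lambda}(B)/a_n^0\le|B|$ for every ball $B$, and \eqref{eq:n1} gives the matching lower bound. That is,
\begin{equation}\label{eq:n5}
Q(\theta_0+zn^{-1/2},\,sn^{-1/2})\big/a_n^0\to vs^k\qquad\text{for all }z,\,s .
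\end{equation}
For $r\to0$ put $n=\lceil r^{-2}\rceil$. For any $\epsilon\in(0,s)$, the ball $B(\theta_0+rz,rs)$ eventually lies between the balls with centre $\theta_0+zn^{-1/2}$ and radii $(s\pm\epsilon)n^{-1/2}$. So \eqref{eq:n5} implies flatness, and $(a)$ is proved.

\medskip
\noindent{\bf Necessity of strong flatness.}
Suppose that every marginal MLE merges strongly in probability. By $(a)$, the family is flat. Suppose that along some oracle sequence $(\lambda_j,r_j)$ the distance in Definition~\ref{def:flat} stays above a positive constant. Passing to a subsequence, we may assume that $n_j:=\lceil r_j^{-2}\rceil$ is strictly increasing.

Since $r_j\sqrt{n_j}\to1$, flatness and Lemma~\ref{lem:geom}$(iii)$ show that $(\lambda_j,n_j^{-1/2})$ is also an oracle sequence. By Lemma~\ref{lem:lik} and (P1), $m(X_{1:n_j}|\lambda_j)/\hatm(X_{1:n_j})\to1$ in probability. Choose positive $\delta_n\to0$ so slowly that this ratio is at least $1-\delta_{n_j}$ with probability tending to $1$. Put $\hatl_{n_j}=\lambda_j$ on that event, and use any $(1-\delta_n)$-maximizer in all other cases.

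This estimator is a marginal MLE, so it merges strongly. In (P2), add to $Y_{n_j}$ the indicator of $\{\hatl_{n_j}\ne\lambda_j\}$. The total variation form of \eqref{eq:n1} then shows that $\rho_{n_j,\lambda_j}/a_{n_j}^0\to\Leb$ in total variation on $B(0,2)$. This ball eventually contains $B(0,r_j\sqrt{n_j})$, the image of $B(\theta_0,r_j)$. Hence the conditional prior on $B(\theta_0,r_j)$ becomes uniform in total variation, a contradiction. This proves $(b)$.

\medskip
\noindent{\bf Unimodal priors.}
Let the family be flat and let $(\lambda_j,r_j)$ be an oracle sequence. Let $P_j$ be $\mu_{j,\lambda_j}$ conditioned on $B(0,1)$, and let $P$ be the uniform law on $B(0,1)$. By Lemma~\ref{lem:geom}$(iii)$, $P_j\to P$ weakly. The subset $C_j$ of $B(0,1)$ on which the density of $P_j$ exceeds $1/v$ is convex, and $\dtv(P_j,P)=P_j(C_j)-P(C_j)$. Weak convergence to an absolutely continuous law on $\R^k$ is uniform over convex Borel sets \citep[Theorem~4.2]{Rao}. Hence $\dtv(P_j,P)\to0$, which proves $(c)$.

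\medskip
\noindent{\bf Almost sure merging.}
Almost sure convergence implies convergence in probability, so only sufficiency needs proof. We treat strong merging; for local merging, replace $\dtv$ by $d_{\mathrm P}$ and strong flatness by flatness.

For $K,N\in\N$ and rational $\epsilon>0$, let $A(K,\epsilon,N)$ be the set of $x\in\Theta$ with the following property. Suppose that
\begin{itemize}
\item $n\ge N$, $\sqrt n|y-x|\le1$, and $J$ is symmetric with eigenvalues in $[1/K,K]$;
\item $F$ is Borel, $0\le F(h)\le K(1+|h|\wedge\sqrt n)^{-k-3}$, and $\sup_{|h|\le N}|F(h)-\phi_J(h)|\le1/N$;
\item for the likelihood $F(\sqrt n(\theta-y))$, the value $\lambda$ attains at least a fraction $1-1/N$ of the supremum of the marginal likelihood.
\end{itemize}
Then the posterior law of $\sqrt n(\theta-y)$ under $\Pi(\cdot|\lambda)$ is defined and lies within $\epsilon$ of $\mathrm N(0,J^{-1})$ in total variation.

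If the family is strongly flat at $x$, then for all $K$ and $\epsilon$ we have $x\in A(K,\epsilon,N)$ for some $N$. Otherwise, counterexamples for $N=1,2,\ldots$ would contain a regular subsequence contradicting Lemma~\ref{lem:lik}.

Fix one of these countably many sets $A$, and let $\bar A$ be its closure in $\Theta$. Let $q$ be a positive continuous prior density on $\Theta$. Under the joint law of parameter and data, $\theta=\lim_n\hatt_n$ almost surely. L\'evy's martingale convergence theorem therefore gives $q_n(\bar A)\to\mathbf 1_{\bar A}(\theta)$ almost surely. By Fubini's theorem, for almost every $\theta_0\in\bar A$, we have $q_n(\bar A)\to1$ almost surely under $\theta_0$.

By \eqref{eq:bvm}, $q_n(B(\hatt_n,n^{-1/2}))$ has a positive limit almost surely. So, for large $n$, this open ball meets $\bar A$, and hence it meets $A$. Discard the union, over all the sets $A$, of the exceptional values of $\theta_0$.

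Let the family be strongly flat at a remaining $\theta_0$. Fix a data sequence for which the limits in $(\mathbf R^*)$ hold and the preceding conclusion holds for every $A$ containing $\theta_0$. Choose $K>\limsup_nT_n$ such that the eigenvalues of $I$ lie in $[1/K,K]$. Given $\epsilon$, choose $N$ with $\theta_0\in A:=A(K,\epsilon,N)$. For large $n$ there is $x_n\in A\cap B(\hatt_n,n^{-1/2})$. Apply the defining property of $A$ at $x_n$, with $y=\hatt_n$, $F=f_n$, $J=I$ and $\lambda=\hatl_n$. It gives $\dtv(\Psi_{n,\hatl_n},\mathrm N(0,I^{-1}))\le\epsilon$ for all large $n$. This proves $(d)$. \qed

\subsection{Proof of Theorem~\ref{th:nondeg}}

Write $g_*=\sup_i\pi(\cdot|\lambda_i)$. Almost every $x$ is a Lebesgue point of all the densities $\pi(\cdot|\lambda_i)$. At such a point,
\begin{equation}\label{eq:low}
\liminf_{r\to0}r^{-k}Q(x+rz,rs)\ge g_*(x)\,vs^k\qquad\text{for all }z,\,s .
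\end{equation}
In particular, $D\ge g_*$ almost everywhere.

\medskip
\noindent{\bf Part $(a)$.}
Since $Q\le1$, the set $\{D<\infty\}$ is the union over $N\in\N$ of the sets
\[
E_N:=\{x\in\R^k:\ Q(x,r)\le Nr^k\text{ for all }r>0\}.
\]
These sets are closed, because $Q(\cdot,r)$ is lower semicontinuous. Fix $E=E_N$.

A ball of radius $s$ that meets $E$ lies in a ball of radius $2s$ centred in $E$. So the restriction of each prior to $E$ gives mass at most $N(2s)^k$ to every ball of radius $s$. It is therefore absolutely continuous, with density at most $2^kN/v$. In particular, $g_*\mathbf 1_E$ is essentially bounded.

Let $x\in E$ be a density point of $E$ and a Lebesgue point of $g_*\mathbf 1_E$ at which \eqref{eq:low} holds. Almost every point of $E$ has these properties. For $y\in B(x,r)\setminus E$, put $d_y:=\mathrm{dist}(y,E)\in(0,r)$. By the Vitali covering lemma there are countably many disjoint balls $B(y_i,d_{y_i})$ such that the balls $B(y_i,5d_{y_i})$ cover $B(x,r)\setminus E$. The disjoint balls lie in $B(x,2r)\setminus E$. Each enlarged ball lies in a ball of radius $6d_{y_i}$ centred in $E$. Hence
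\[
\sup_\lambda\Pi(B(x,r)\setminus E\,|\lambda)\le6^kN\sum_id_{y_i}^k\le\frac{6^kN}v\,|B(x,2r)\setminus E|=o(r^k).
\]
On $E$ each prior is dominated by $g_*\Leb$. Writing $(\cdot)^+$ for the positive part of a signed measure, we obtain
\begin{equation}\label{eq:up}
\sup_\lambda\big(\Pi(\cdot|\lambda)-g_*(x)\Leb\big)^+(B(x,r))\le o(r^k)+\int_{B(x,r)\cap E}|g_*-g_*(x)|=o(r^k).
\end{equation}

Together, \eqref{eq:low} and \eqref{eq:up} give $r^{-k}Q(x+rz,rs)\to g_*(x)vs^k$ for all $z$ and $s$. So $D(x)=g_*(x)$, and the family is flat at $x$ if this number is positive. In that case, along an oracle sequence, the signed measure $\Pi(\cdot|\lambda_j)-g_*(x)\Leb$ has mass $o(r_j^k)$ on $B(x,r_j)$. Its positive part is $o(r_j^k)$ there by \eqref{eq:up}, and hence so is its total variation. The family is thus strongly flat at $x$, and Theorem~\ref{th:main}$(d)$ completes the proof of $(a)$.

\medskip
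\noindent{\bf Part $(b)$.}
After discarding a null set, we may assume that $D(\theta_0)\ge g_*(\theta_0)$, and that $\theta_0$ is a density point of each set $\{g_*\le N\}$, $N=0,1,2,\ldots$, to which it belongs.

If some marginal MLE merges strongly in probability, then \eqref{eq:n1} holds in total variation on $B(0,1)$, with $z=0$. Put $b_n:=n^{k/2}a_n^0>0$. Taking absolutely continuous parts, we see that
\[
g_*\ge\pi(\cdot|\lambda_n^0)\ge b_n/2
\]
on a subset of $B(\theta_0,n^{-1/2})$ whose relative volume tends to $1$. So $\theta_0$ is not a density point of $\{g_*=0\}$, and therefore $D(\theta_0)\ge g_*(\theta_0)>0$.

If $g_*(\theta_0)\le N$, this subset meets $\{g_*\le N\}$ for large $n$, so $b_n\le2N$. By \eqref{eq:n5} and the monotonicity of $Q(\theta_0,\cdot)$, we have $D(\theta_0)=\limsup_nb_n\le2N$. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}

The model satisfies $(\mathbf R^*)$ with $\hatt_n=\bar X_n$ and $f_n=\phi$. We compute marginal likelihoods as densities of the sufficient statistic $\bar X_n$. Let $\mathcal S:=[-1/2,1/2]^2$.

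\medskip
\noindent{\bf Part $(a)$.}
The family consists of the uniform law on $\mathcal S$ and the discrete priors
\[
w_j\delta_{(a_j,0)}+(1-w_j)\delta_{(1,1)},\qquad w_j:=e^{-j^2},\quad a_j:=\sqrt{w_j\log j},\quad j\ge3 .
\]
Since $w_j=o(a_j^2)$, the discrete priors give mass $o(r^2)$ to $B(0,r)$, uniformly in $j$. The family is therefore strongly flat at $0$.

Almost surely, the marginal under the uniform prior tends to $1$. The marginal under the $j$th discrete prior is $u_{n,j}+o(1)$, uniformly in $j$, where
\[
u_{n,j}:=\frac t{2\pi\sigma}\exp\Big\{-\frac12\big(Z_{n,1}-\sqrt{t\log j}\big)^2-\frac{Z_{n,2}^2}{2\sigma^2}\Big\},\qquad t:=nw_j .
\]

Let $\sigma=40$. If $t\le100$, then $u_{n,j}<1/2$. If $t>100$, then $\log n=j^2+\log t\le j^2t$. By the law of the iterated logarithm, almost surely for large $n$ and all such $j$,
\[
Z_{n,1}^2\le3\log\log n\le(6+3\log t)\log j\le(t\log j)/4 .
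\]
Hence $u_{n,j}\le te^{-t/8}/(80\pi)<1/2$. Every marginal MLE therefore eventually selects the uniform prior, and merges strongly by \eqref{eq:bvm}.

Let $\sigma=1/100$. Put $n_j:=\lceil1/w_j\rceil$ and $t_j:=n_jw_j$, so that $t_j\ge1$ and $t_j\to1$. The vectors
\[
\xi_j:=n_j^{-1/2}\,\mathrm{diag}(1,\sigma^{-1})\sum_{n_{j-1}<i\le n_j}X_i
\]
are independent centred Gaussians whose covariance tends to the identity. The events $\{|\xi_j-(\sqrt{t_j\log j},0)|<1/2\}$ have probability $j^{-1/2+o(1)}$. By the second Borel--Cantelli lemma, infinitely many of them occur almost surely.

The law of the iterated logarithm gives $n_j^{-1/2}\sum_{i\le n_{j-1}}X_i\to0$ almost surely. So $u_{n_j,j}\ge100\,e^{-1/2}/(2\pi)>9$ infinitely often. Every marginal MLE then selects a discrete prior infinitely often, and at those times the total variation distance is $1$.

\medskip
\noindent{\bf Part $(b)$.}
Let $\psi(u):=e^{-1/|u|}$. Choose a Lipschitz function $W$ on $[-1/2,1/2]$ with $0\le W\le\psi^2$, $W(\pm1/2)=0$ and $|W'|=1$ almost everywhere. The distance to a sufficiently fine set of points that contains $0$ and $\pm1/2$ and accumulates only at $0$ has these properties. Take the two densities on $\mathcal S$
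\[
\pi_1(\theta)=c\{1+\psi(\theta_2)\},\qquad\pi_2(\theta)=c\{1+\psi(\theta_1)+W'(\theta_1)\},
\]
which have the same normalizing constant $c$.

Let $\gamma_1$ and $\gamma_2$ be the densities of $\mathrm N(\bar X_{n,1},1/n)$ and $\mathrm N(\bar X_{n,2},\sigma^2/n)$. With all integrals over $[-1/2,1/2]$, the marginals $m_1$ and $m_2$ satisfy
\[
\frac{m_1-m_2}c=\int\gamma_1\int\psi\gamma_2-\int\gamma_2\Big(\int\psi\gamma_1+\int W'\gamma_1\Big),
\]
and $\int\gamma_i\to1$ for $i=1,2$.

The minimum of $a/u+nu^2/(2s^2)$ over $u>0$ is $\frac32(a^2n/s^2)^{1/3}$, attained at a point of order $n^{-1/3}$. Since $\bar X_n=O_P(n^{-1/2})$, Laplace's method gives, for $a>0$,
\[
\log\int\psi^a\gamma_i=-\big(\tfrac32+o_P(1)\big)(a^2n/s_i^2)^{1/3},\qquad s_1=1,\quad s_2=\sigma .
\]
Integration by parts gives $|\int W'\gamma_1|\le n\int\psi^2\gamma_1$ when $|\bar X_{n,1}|\le1/2$. This term is negligible compared with $\int\psi\gamma_1$. Hence, with probability tending to $1$, the exact marginal MLE selects $\pi_1$ if $\sigma>1$ and $\pi_2$ if $\sigma<1$.

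In the first case it merges strongly by \eqref{eq:bvm}. In the second, the posterior has density $\pi_2/m_2$ with respect to $\mathrm N(\hatt_n,(nI)^{-1})$. Here $m_2\to c$ in probability, while $|\pi_2/c-1|\to1$ as $\theta\to0$ outside a null set. The total variation distance therefore tends to $1/2$ in probability. \qed

\end{document}
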